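# Thermodynamic limit of the parameter space curvature in the Dicke and Lipkin-Meshkov-Glick models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the thermodynamic limit of the scalar curvature of the exact ground-state quantum metric in two collective models, with proofs that are uniform across the quantum phase transition. In the Dicke model the curvature stays bounded, also at resonance. Its limit approaches $-4$ on the normal side of the transition and vanishes throughout the superradiant phase. In the Lipkin-Meshkov-Glick model it tends to $-4$ in the broken phase and to $-28$ throughout the symmetric phase, where the limiting metric is degenerate and defines no curvature. For a collective spin $j$, each jump is resolved on the scale $j^{-2/3}$ by a parameter-free function built from the quartic oscillator. The two functions are different, although the models share their critical exponents.

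## I. Introduction

The ground states of a family of Hamiltonians form a manifold on which distance is measured by the quantum metric tensor (QMT) [1]. The QMT typically becomes singular at a quantum phase transition (QPT). Its components depend on the choice of parameters, so the scalar curvature $R$ is used to decide which singularities are intrinsic [2,3].

The Dicke and Lipkin-Meshkov-Glick (LMG) models are standard tests of this idea. Using the truncated Holstein-Primakoff transformation, Dey *et al.* [4] found a curvature that is continuous at the Dicke transition, and a degenerate metric in the symmetric LMG phase. Gonzalez, Gutiérrez-Ruiz, and Vergara [5] compared the truncated quantum metrics with their classical analogs. For the Dicke model they obtained $R\to-4$ on both sides of the transition, with a divergence at resonance. For the LMG model they obtained $R\to-4$ in the broken phase and no curvature in the symmetric phase. Their finite-size data show two persistent peaks, followed by a steep fall to large negative values.

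Related work treated a modified LMG model [6] and diagonalized the finite Dicke model [7]. In the latter, the metric agreed with the truncated formulas, but the curvature showed discrepancies. Střeleček and Cejnar [8] stressed that mean-field approximations are unreliable for geometry, and that the curvature of a nearly degenerate metric is very sensitive to small corrections. The common difficulty is that the curvature of an approximate metric need not approximate the curvature $R_j$ of the exact metric at spin $j$.

Our aim is to find the limit of $R_j$ itself. We prove the following behavior, uniformly on compact parameter sets that may cross the critical line.

| Model | Ordered phase | Critical window | Disordered phase |
|---|---|---|---|
| Dicke | $0$ | $\mathcal R_{\rm D}(s)$ | Gaussian value, tending to $-4$ at the QPT |
| LMG | $-4$ | $\mathcal R_{\rm L}(s)$ | $-28$ |

Here $s$ is proportional to $j^{2/3}$ times the distance from the transition. Thus the Dicke curvature has a finite jump and does not diverge at resonance, while the LMG curvature has a finite limit in both phases.

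Several ingredients are known. The $j^{-2/3}$ window and the reduction to a quartic oscillator appear in Refs. [9–11], and the scaling of the LMG fidelity susceptibility in Ref. [12]. Manai and Warzel [13] justified the harmonic approximation for mean-field spins with nondegenerate minima. The function $\mathcal R_{\rm L}$ is the curvature of the quartic oscillator, studied perturbatively and numerically in Ref. [14], whose results contain the limits $-28$ and $-4$ for that system. Our contribution is the uniform limit theorems for the two many-body models, including the value $-28$ far from criticality and the second function $\mathcal R_{\rm D}$.

Section II defines the scaling functions and collects the estimates common to both models. Sections III and IV treat the Dicke and LMG models, and Sec. V gives the conclusions.

## II. Geometry of the parameter space

### A. Curvature and scaling functions

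All our Hamiltonians are real, so we take real normalized ground states $\psi$. The QMT is then $g=\|d\psi\|^2$. For two parameters, the Gauss equation for a surface in the unit sphere gives

$$
R=2+2\,\frac{\langle B_{11},B_{22}\rangle-\|B_{12}\|^2}{\det g}.\tag{1}
$$

Here $B_{11},B_{12},B_{22}$ are the components of the second derivatives of $\psi$ orthogonal to $\psi,\partial_1\psi,\partial_2\psi$. The sign convention is that of Ref. [5]. If $g$ does not depend on the second coordinate, then

$$
R=-\frac1{\sqrt{\det g}}\;\partial_1\!\left(\frac{\partial_1g_{22}}{\sqrt{\det g}}\right).\tag{2}
$$

In particular, for any constant $C>0$,

$$
g=\frac{d\mu^2}{8\mu^2}+C\mu^{\pm1}dw^2\quad\Longrightarrow\quad R=-4.\tag{3}
$$

Let $\phi_s(u)$ be the positive normalized ground state of $-\partial_u^2+su^2+u^4$, and let $D_u=u\partial_u+\frac12$. We define $\mathcal R_{\rm D}(s)$ and $\mathcal R_{\rm L}(s)$ by applying Eq. (2) to

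$$
g_{\rm D}=\|\partial_s\phi_s\|^2ds^2+\|u\phi_s\|^2dt^2,\qquad
g_{\rm L}=\|\partial_s\phi_s\,ds+D_u\phi_s\,dt\|^2.\tag{4}
$$

Both metrics are nondegenerate. Indeed, $g_{\rm L}$ is the QMT of $e^{t/2}\phi_s(e^tu)$, the ground state for the potential $se^{4t}u^2+e^{6t}u^4$. If this state has zero derivative in some direction, the eigenvalue equation forces the derivative of the potential to be constant in $u$. That requires $ds=dt=0$. In particular $\partial_s\phi_s\ne0$, which also settles $g_{\rm D}$. Hence both scaling functions are smooth on the real line.

### B. Convergence of ground states

We need two standard facts, from variational convergence [15] and analytic perturbation theory [16]. We write $\langle K\rangle_\psi=\langle\psi,K\psi\rangle$. Constants $C$ are independent of $j$.

**Lemma 1.** Let $K_j\ge0$ act on spaces embedded isometrically in a fixed Hilbert space. Let $K_*\ge0$ act on a closed subspace, its form being $+\infty$ elsewhere. Suppose that all spectra are discrete, that $K_*$ has a simple ground state, and that:

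(a) every sequence of unit vectors with bounded $\langle K_j\rangle$ has a subsequence converging to some $\psi$ with $\langle K_*\rangle_\psi\le\liminf\langle K_j\rangle$;

(b) on the span of the two lowest eigenvectors of $K_*$ there are linear maps $f\mapsto f_j$ with $f_j\to f$ and $\langle K_j\rangle_{f_j}\to\langle K_*\rangle_f$.

Then the two lowest eigenvalues converge, and so do the ground states, up to sign.

*Proof.* Condition (b) and the min-max principle give the upper bounds. By (a), the two lowest eigenvectors have orthonormal subsequential limits. The first limit must be the ground state of $K_*$. The second is orthogonal to it, which gives the remaining lower bound. ∎

**Lemma 2.** Let the forms $K_j(z)$ be holomorphic near $0\in\mathbb C^2$, and real symmetric for real $z$. Suppose that $K_j(0)\geq 0$ has a simple lowest eigenvalue at most $C$, with a gap at least $1/C$, and that

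$$
|\langle K_j(z)-K_j(0)\rangle_\psi|\le C|z|\,\langle K_j(0)+1\rangle_\psi.\tag{5}
$$

Then, on a real ball independent of $j$, the gap is bounded below and every derivative of the ground state $\psi_j(z)$ is bounded, uniformly in $j$.

*Proof.* Take a circle of radius $1/(2C)$ around the lowest eigenvalue. For $E$ on it, $(K_j(0)+1)(K_j(0)-E)^{-1}$ is uniformly bounded. By Eq. (5), the Neumann series for the resolvent converges on a fixed complex ball. The Riesz projection $Q_j(z)$ is therefore holomorphic and equals $Q_j(0)+O(|z|)$. Apply Cauchy's estimates to

$$
\psi_j(z)=Q_j(z)\psi_j(0)\big/\langle Q_j(z)\rangle_{\psi_j(0)}^{1/2}.
$$

The gap bound follows from Eq. (5) and the min-max principle. ∎

We also use the interpolation inequality on a ball,

$$
\|r\|_{C^l}\le C_m\|r\|_{C^0}^{1-l/m}\|r\|_{C^m}^{l/m}.\tag{6}
$$

It shows that a pointwise convergent sequence with uniformly bounded derivatives of every order converges in $C^\infty$. If the limiting QMT is nondegenerate, the curvatures then converge with all their derivatives.

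### C. The collective spin at large $j$

For a spin $j$, define

$$
X=\frac{J_x}{\sqrt j},\qquad P=\frac{J_y}{\sqrt j},\qquad Z_h=\frac{jh-J_z}{\sqrt j}.
$$

Both models contain the operator

$$
-X^2-2hJ_z=P^2+W_h+\text{const},\qquad W_h=\frac{J_z^2}{j}-2hJ_z+\text{const},\tag{7}
$$

and have their transition at $h=1$.

To prove a uniform statement on a compact set, it suffices to treat a subsequence of every sequence of points. We therefore take convergent base points with $h_j\to h_*>0$ and $\sigma_j=j^{2/3}(h_j-1)\to\sigma\in[-\infty,\infty]$. There are three cases: symmetric, critical, and broken. In each we choose a scale $\epsilon$, an angle $\theta$, a local coordinate $v$, and the constant in $W_h$.

| Case | $\sigma$ | $\epsilon$ | $\theta$ | $h-h_j$ | $W_h$ |
|---|---|---|---|---|---|
| (S) | $+\infty$ | $(h_j-1)^{1/4}$ | $0$ | $\epsilon^4v$ | $Z_h^2-j(h-1)^2$ |
| (C) | finite | $j^{-1/6}$ | $0$ | $\epsilon v/\sqrt j$ | $Z_h^2$ |
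| (B) | $-\infty$ | $(1-h_j^2)^{1/4}$ | $\arccos h_j$ | $\epsilon v/\sqrt j$ | $Z_h^2$ |

The limit $\epsilon_*$ of $\epsilon$ vanishes exactly when $h_*=1$. The number $\nu=(j\epsilon^6)^{-1}$ equals $1$ in (C) and tends to zero otherwise. In all cases $j^{-1/2}=o(\epsilon)$.

Put $c=\cos\theta$ and $X_0=\sqrt j\sin\theta$, and introduce the rotated operators

$$
X'=\frac{cJ_x-\sin\theta\,J_z}{\sqrt j},\qquad n=j-\sin\theta\,J_x-cJ_z,\qquad N=\epsilon^2n.
$$

The Casimir identity becomes

$$
(X-X_0)^2+P^2+Z_c^2=2n+1.\tag{8}
$$

We use the exact Holstein-Primakoff representation on $L^2(du)$, with $k=-i\partial_u$:

$$
X'+iP=\sqrt{(2-n/j)_+}\;b,\qquad n=b^\dagger b,\qquad \epsilon b=\frac{u+i\epsilon^2k}{\sqrt2}.
$$

Thus $N=\frac12(u^2+\epsilon^4k^2-\epsilon^2)$. The spin space is the subspace $n\le2j$. Its projection $\mathcal P_j$ commutes with $X'$, $P$, and $n$. Since $j\epsilon^2\ge j^{2/3}$ for large $j$, this projection changes a Schwartz function by less than any power of $1/j$.

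The inequality $1-\sqrt{(1-n/2j)_+}\le n/2j$ and the relation $X=X_0+cX'-n\sin\theta/\sqrt j$ give

$$
\|(X'-u/\epsilon)f\|+\|(X-X_0-cu/\epsilon)f\|+\|(P-\epsilon k)f\|
\le \frac{C}{\sqrt j}\,\|(N+1)^{3/2}f\|.\tag{9}
$$

Direct substitution gives the following expressions. Their limits on Schwartz functions follow from Eq. (9):

$$
\frac{W_h}{\epsilon^2}=
\begin{cases}2(1+v)N+\nu N^2\\ (N+\sigma_j+v)^2\\ (\epsilon X'+c\sqrt\nu N+v)^2\end{cases}
\longrightarrow\quad
U_v=\begin{cases}2(1+v)N_*&\text{(S)}\\ (u^2/2+\sigma+v)^2&\text{(C)}\\ (u+v)^2&\text{(B).}\end{cases}\tag{10}
$$

Here $N_*$ is $N$ at $\epsilon=\epsilon_*$.

For compactness arguments, take a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ beyond $2$. For $L\ge1$ set $\chi_L=\chi(N/L)$. Then

$$
\|(1-\chi_L)\psi\|^2\le\langle N\rangle_\psi/L,\qquad \|[X,\chi_L]\|+\|[P,\chi_L]\|\le C\epsilon.\tag{11}
$$

The second bound holds because $X$ and $P$ are tridiagonal in $n$. Their relevant off-diagonal entries are $O(\sqrt L/\epsilon)$, while $\chi_L$ changes by $O(\epsilon^2/L)$ per step.

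In case (B) there are two wells, exchanged by the parity $\Pi$. This operator reverses $X$, $P$, and the field quadratures when a field is present. We work in either parity sector and retain one well through

$$
\mathcal I\psi=\sqrt2\,\chi_+(X/X_0)\,\psi .
$$

Here $\chi_+\geq0$ is smooth, $\chi_+(r)^2+\chi_+(-r)^2=1$, and $\chi_+(r)=1$ for $r\ge\frac12$. In cases (S) and (C) we use the whole Hilbert space and set $\mathcal I=1$.

**Lemma 3.** In case (B), let $\psi$ have definite parity. Let $T$ be $Z_h$, or a linear combination of $X$, $P$, and the field quadratures with bounded coefficients.

(i) We have $\|\mathcal I\psi\|=\|\psi\|$ and $\|T\mathcal I\psi\|=\|T\psi\|+o(\epsilon)\|\psi\|$.

(ii) If $\|\psi\|+\|P\psi\|+\epsilon^{-1}\|Z_c\psi\|$ is bounded, so is $\langle N\rangle_{\mathcal I\psi}$.

(iii) Suppose that $f_j$ and $\epsilon^{-1}Tf_j$ converge in the oscillator representation. Then $f_j^\pm=(f_j\pm\Pi f_j)/\sqrt2$ satisfy $\mathcal If_j^\pm-f_j\to0$ and $\|Tf_j^\pm\|=\|Tf_j\|+o(\epsilon)$.

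*Proof.* (i) The distribution of $X$ is even in any vector of definite parity. Hence $\mathcal I$ preserves the norms of $\psi$ and $T\psi$. In the eigenbasis of $X$, whose eigenvalues have spacing $j^{-1/2}$, the operators $P$ and $Z_h$ are tridiagonal with entries $O(\sqrt j)$. Thus $\|[T,\mathcal I]\|\le C/X_0=C\epsilon\sqrt\nu$.

(ii) The vector $\varphi=\mathcal I\psi$ is supported in $X\ge-X_0/2$ and obeys the same bounds as $\psi$. Let $F=(X-X_0)/(X+X_0)$ in that region, continued as a constant below it. This function is bounded, has Lipschitz constant $8/X_0$, and satisfies $|F|\le2|X-X_0|/X_0$. In particular, $PF\varphi$ and $Z_cF\varphi$ are bounded. Apply the identity

$$
X^2-X_0^2=1+2c\sqrt j\,Z_c-Z_c^2-P^2
$$

to $\varphi$ and take the inner product with $F\varphi$. For $r=\|(X-X_0)\varphi\|$ this gives

$$
r^2\le C+Cr\sqrt j\,\epsilon/X_0=C+Cr/\epsilon .
$$

So $r\le C/\epsilon$, and Eq. (8) proves the claim.

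(iii) By Eq. (9), $(X/X_0-1)f\to0$ for Schwartz $f$. By density, the part of any convergent sequence with $X<X_0/2$ tends to zero. This proves the first statement. The second follows by applying the first, and the isometry property, to $\epsilon^{-1}Tf_j$. ∎

## III. Dicke model

The Dicke Hamiltonian for $2j$ atoms in the sector of maximal spin is

$$
H=\omega_0J_z+\omega a^\dagger a+\frac{2\lambda}{\sqrt{2j}}(a+a^\dagger)J_x.
$$

We fix $\omega_0>0$ and use $\omega,\lambda>0$ as parameters. The critical coupling is $\lambda_c=\sqrt{\omega\omega_0}/2$. Define

$$
h=\lambda_c^2/\lambda^2,\qquad \beta=2\lambda/\omega,\qquad \tau=\beta^{-4}.
$$

Reverse $J_z$ by a fixed rotation about the $x$ axis, and write $a+a^\dagger=\sqrt2\,\beta x$ and $p=-i\partial_x$. By Eq. (7), $H=\frac12\omega\beta^2K+\text{const}$, where

$$
K=\tau p^2+\xi^2+P^2+W_h,\qquad \xi=x+X.\tag{12}
$$

The rescaling of the field depends on the parameters, so it contributes to the QMT. If $\psi$ is the ground state of $K$, the physical state is

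$$
\Psi=e^{-tD_x}\psi,\qquad D_x=x\partial_x+\tfrac12,\qquad t=\ln\beta.\tag{13}
$$

Reference [5] instead holds $(a+a^\dagger)/\sqrt{2\omega}$ fixed when differentiating, which corresponds to $t=\ln(\beta/\sqrt\omega)$. Our proof covers both conventions. In each, $(h,t)$ are coordinates and $\tau$ is an analytic function of them.

Near the base point we use $z=(v,w)$, where

$$
t=t_j+w/\Lambda,\qquad \Lambda=\max(\epsilon^{-1},X_0).
$$

Then $\tau(z)-\tau(0)=O(\epsilon|z|)$. We omit the fixed unitary $e^{-t_jD_x}$ from now on.

### A. Analysis in the thermodynamic limit

#### 1. Ground state and gap

Near the transition, the zero-point energy of the fast mode is much larger than the gap. It can be removed exactly. Set

$$
\Omega=\sqrt{\tau+c^2},\quad \kappa=\frac{\tau}{\Omega^2},\quad \pi=P-cp,\quad \eta=\Omega p+\frac{c\pi}{\Omega},\quad A=\xi+i\eta.
$$

Using $[X,P]=iJ_z/j$, we find

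$$
\tau p^2+P^2=\eta^2+\kappa\pi^2,\qquad \xi^2+\eta^2=A^\dagger A+\frac{\tau+cJ_z/j}{\Omega}.\tag{14}
$$

Hence $K=\epsilon^2\hat K+\text{const}$, with

$$
\hat K=\epsilon^{-2}\left(A^\dagger A+\kappa\pi^2+W_{h'}\right),\qquad h'=h-\frac{c}{2j\Omega}.\tag{15}
$$

All three terms are nonnegative for small $z$ and large $j$. Replacing $h$ by $h'$ shifts $v$ by $o(1)$.

Now change variables from $(x,u)$ to $(y,u)$, where $y=x+X_0+cu/\epsilon$. This unitary map is independent of $z$. It replaces $\epsilon k$ by $\epsilon k+cp$ in Sec. II C, and $N$ still has bounded coefficients. On bounded sets of Schwartz functions, Eq. (9) gives

$$
\xi=y+O(j^{-1/2}),\qquad \pi=\epsilon k+O(j^{-1/2}),\qquad
A=y+\Omega\partial_y+\frac{\epsilon c}{\Omega}\partial_u+O(j^{-1/2}).\tag{16}
$$

Fix a small real $z$, and let $A_*$ be the limit of $A$. With coefficients at their limiting values, define

$$
\hat K_*=\begin{cases}
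\epsilon_*^{-2}A_*^\dagger A_*+\kappa k^2+U_v,&\epsilon_*>0,\\[2pt]
\kappa k^2+U_v\ \text{ on the functions } f(u)\Gamma(y),&\epsilon_*=0.
\end{cases}\tag{17}
$$

Here $\Gamma\propto e^{-y^2/2\Omega}$ is normalized. The first operator is a positive definite two-mode oscillator, and the second is a one-dimensional harmonic or quartic oscillator. Each has a simple ground state and Schwartz eigenfunctions. We now check Lemma 1, with the embedding $\mathcal I$.

*Condition (a).* Let $\langle\hat K\rangle_\psi\le C$. Equations (14) and (15) bound $\|\pi\psi\|/\epsilon$, $\|\xi\psi\|$, and $\|\eta\psi\|$, and hence also $\|p\psi\|$ and $\|P\psi\|$. By Lemma 3 these bounds pass to $\mathcal I\psi$, whose energy differs from that of $\psi$ by $o(1)$. Moreover, $\langle N\rangle_{\mathcal I\psi}$ is bounded, by Eq. (10) in cases (S) and (C) and by Lemma 3(ii) in case (B).

For fixed $L$, Eqs. (9) and (11) now show that $y$, $p$, $u$, and $k$ are bounded on $\chi_L\mathcal I\psi$. These vectors are precompact by Rellich's theorem. Letting $L\to\infty$ in Eq. (11) shows that the vectors $\mathcal I\psi$ are precompact too.

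Each term of Eq. (15) is a squared norm $\|T\psi\|^2$. In case (S), we write $N=(\epsilon b)^\dagger(\epsilon b)$ and discard $\nu N^2\ge0$. Testing against Schwartz functions, with Eqs. (10) and (16), identifies the weak limits of the vectors $T\mathcal I\psi$. Weak lower semicontinuity of the norm gives the required inequality. When $\epsilon_*=0$, we discard the first term as well and use $\|A\mathcal I\psi\|\to0$. This forces the limit to have the form $f(u)\Gamma(y)$.

*Condition (b).* For $\epsilon_*>0$, take $f_j=\mathcal P_jf$. For $\epsilon_*=0$, take

$$
f_j=\mathcal P_j\left[f\!\left(u-\frac{\epsilon cy}{\Omega^2}\right)\Gamma(y)\right],
$$

with $\Omega$ and $\Gamma$ evaluated at finite $j$. The differential operator for $A$ in Eq. (16) annihilates the function in brackets, so $\|Af_j\|=O(j^{-1/2})=o(\epsilon)$. The other terms converge by Eqs. (10) and (16). In case (B) we use $f_j^\pm$ and Lemma 3(iii).

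Thus $\mathcal I\psi_j(z)$ converges to the ground state of Eq. (17), and the gap of $\hat K$ is bounded below. In case (B) this is the gap within the parity sector.

#### 2. Derivatives of the ground state

Since $\Omega(z)-\Omega(0)=O(\epsilon|z|)$, the difference $\epsilon^{-1}[A(z)-A(0)]$ is a combination of $p$ and $\pi$ with coefficients $O(|z|)$. The same holds for the analytic continuation of $A^\dagger$. We saw above that

$$
p^2+\epsilon^{-2}\pi^2\le C(\hat K(0)+1).
$$

Together with Eq. (10), this proves Eq. (5). Lemma 2 therefore bounds all derivatives of $\psi_j(z)$.

It remains to control the dilation in Eq. (13), for which we need moments of $p$ and $x$. The eigenfunction $\psi=\psi_j(z)$ is Schwartz in $x$. Its eigenvalue $E$ for the operator (12) is bounded, by the estimates in condition (a). For a real polynomial $f$, the double commutator identity gives

$$
\langle K-E\rangle_{f(p)\psi}=\|f'(p)\psi\|^2,\qquad
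\langle K-E\rangle_{f(x)\psi}=\tau\|f'(x)\psi\|^2.\tag{18}
$$

Since $K\ge\tau p^2$, the first identity yields

$$
\tau\langle p^{2m+2}\rangle\le E\langle p^{2m}\rangle+m^2\langle p^{2m-2}\rangle .
$$

All moments of $p$ are therefore bounded.

For $x$ we use the standard argument that a gap implies concentration [17]. Let $M_l=\langle(x/\Lambda)^l\rangle$. Equation (8) and the bounds on $\xi$ and $N$ give $M_2\le C$. Multiplication by $f=(x/\Lambda)^{2m}$ preserves parity, and the gap of $K$ is at least $\epsilon^2/C$. The second identity in Eq. (18) then yields

$$
M_{4m}\le M_{2m}^2+\frac{C_m}{(\epsilon\Lambda)^2}M_{4m-2}\le M_{2m}^2+C_mM_{4m}^{1-1/(2m)}.
$$

By induction, all moments of $x/\Lambda$ are bounded.

Any ordered product $O$ of $l$ factors $x$ or $p$ satisfies the standard oscillator estimate

$$
\|O\psi\|\le C_l\left(\|x^l\psi\|+\|p^l\psi\|+\|\psi\|\right).
$$

Apply it to the canonical pair $x/\sqrt\Lambda$, $\sqrt\Lambda\,p$, and multiply by $\Lambda^{-l/2}$. Since $\Lambda$ is bounded below, we obtain $\|(D_x/\Lambda)^m\psi_j(z)\|\le C_m$.

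The function $e^{-w'D_x/\Lambda}\psi_j(v,w)$ thus has bounded derivatives of every order in each of its three variables separately. After multiplication by a cutoff, Plancherel's theorem bounds all its Sobolev norms. Its mixed derivatives are therefore locally bounded as well. Setting $w'=w$ bounds all derivatives of $\Psi_j(z)$.

Finally, the dilation commutes with $\mathcal I$. Apart from its normalization factor, it acts by the substitution

$$
y\mapsto y+(e^{-w/\Lambda}-1)(y-X_0-cu/\epsilon).\tag{19}
$$

The coefficients converge in every case, so these unitaries converge strongly. We conclude that $\mathcal I\Psi_j(z)$ converges in $C^\infty$ near $z=0$.

### B. Metric tensor and curvature for the Dicke model

#### 1. Normal phase

In case (S) with $h_*>1$, the limiting family consists of the Gaussian ground states of

$$
\omega a^\dagger a+\omega_0b^\dagger b+\lambda(a+a^\dagger)(b+b^\dagger).
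$$

Call its curvature $R_{\rm G}(\omega,\lambda)$. In the quadratures $q$ of $a$ and $b$, the state is proportional to $e^{-q^TMq/2}$, where $M>0$ and

$$
M\begin{pmatrix}\omega&0\\0&\omega_0\end{pmatrix}M=\begin{pmatrix}\omega&2\lambda\\2\lambda&\omega_0\end{pmatrix},\qquad g=\tfrac18\operatorname{tr}\left[(M^{-1}dM)^2\right].
$$

As $M_{12}\ne0$, the second row determines $\omega$ and $\lambda$ smoothly from $M$. The metric is therefore nondegenerate. The same holds in the convention of Ref. [5], where the kinetic term is fixed and the state determines the potential. Thus $R_j\to R_{\rm G}$.

In case (S) with $h_*=1$, Eq. (19) tends to $y\mapsto y+wu$. The limiting state is proportional to $e^{-\mu u^2/2}\,\Gamma(y+wu)$, with $\mu^2=(1+v)/\kappa$ and with $\kappa,\Omega$ constant. Its metric is

$$
\frac{d\mu^2}{8\mu^2}+\frac{dw^2}{4\Omega\mu}.
$$

By Eq. (3), $R_j\to-4$.

#### 2. Critical window

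In case (C) the limiting state is $\varphi_v(u)\Gamma(y+wu)$, where $\varphi_v$ is the ground state of $\kappa k^2+(\sigma+v)u^2+u^4/4$. Rescaling $u$ gives

$$
\varphi_v(u)\propto\phi_s\!\left((4\kappa)^{-1/6}u\right),\qquad s=4^{2/3}\kappa^{-1/3}(\sigma+v).\tag{20}
$$

Here $\kappa=(1+\omega_0^2/\omega^2)^{-1}$ is evaluated at the limiting base point. The metric is

$$
\|\partial_v\varphi_v\|^2dv^2+\frac{\|u\varphi_v\|^2}{2\Omega}\,dw^2 .
$$

This is $g_{\rm D}$ after a constant rescaling of $w$. Therefore $R_j\to\mathcal R_{\rm D}(s)$.

#### 3. Superradiant phase

In case (B), Eq. (19) tends to $y\mapsto y+w$. The operator (17) depends on $z$ only through $u+v$. The limiting state is thus $\Phi(y+w,u+v)$ for a fixed Gaussian $\Phi$. Its metric is constant and positive definite, so $R_j\to0$.

#### 4. Uniform limit and resonance

These results also determine the ends of the scaling function. Take $s_m\to\pm\infty$. By case (C), we can choose $j_m$ so large that the point with scaling variable $s_m$ has $|h-1|<1/m$ and $|R_{j_m}-\mathcal R_{\rm D}(s_m)|<1/m$. This sequence belongs to case (S) or (B), so

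$$
\mathcal R_{\rm D}(+\infty)=-4,\qquad \mathcal R_{\rm D}(-\infty)=0.\tag{21}
$$

The same diagonal argument, applied to points of the normal phase, shows that $R_{\rm G}\to-4$ at every point of the critical line. The two sides of the next formula therefore have the same limit along every sequence of type (S), (C), or (B). This proves the first main result.

**Theorem 1.** *On any compact subset of $\{\omega>0,\lambda>0\}$, the exact ground-state QMT of the Dicke model is nondegenerate for large $j$. Uniformly on that set,*

$$
R_j=\mathcal R_{\rm D}(s)+(R_{\rm G}+4)\,\mathbf 1_{\lambda<\lambda_c}+o(1),\qquad
s=(4j)^{2/3}\left(1+\frac{\omega_0^2}{\omega^2}\right)^{1/3}\left(\frac{\lambda_c^2}{\lambda^2}-1\right).
$$

*In particular, $R_j$ is uniformly bounded for large $j$, and its limit jumps from $-4$ to $0$ as $\lambda$ increases through $\lambda_c$.*

The resonant line $\omega=\omega_0$ is included. The divergence found there in Ref. [5] was computed after setting $\omega_0=\omega$ in the metric components. That substitution changes their $\omega$ derivatives, so it does not give the curvature of the manifold at fixed $\omega_0$.

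The superradiant metric of Ref. [5] describes fluctuations about the displaced minimum. The exact state also contains the motion of that minimum, which dominates and makes the limit flat.

## IV. Lipkin-Meshkov-Glick model

In the sector of maximal spin, the LMG Hamiltonian is

$$
H=-2hJ_z-\frac{J_x^2+\gamma J_y^2}{j},\qquad h>0,\quad\gamma<1 .
$$

The parameters are $(h,\gamma)$. By Eq. (7), $H=\epsilon^2\hat K+\text{const}$, with

$$
\hat K=\epsilon^{-2}(\kappa P^2+W_h),\qquad \kappa=1-\gamma.\tag{22}
$$

The lowest even and odd levels can cross in the broken phase. Our analysis there holds in each parity sector, so either branch may be followed at a crossing.

### A. Analysis in the thermodynamic limit

We use $z=(v,w)$ with $\kappa=\kappa_j+w$. The limiting operator is

$$
\hat K_*=\kappa k^2+U_v.\tag{23}
$$

To check Lemma 1, note that bounded energy bounds $\|P\psi\|/\epsilon$. It also bounds $\langle N\rangle_{\mathcal I\psi}$, by Eq. (10) or Lemma 3(ii). Equations (9) and (11) and Lemma 3(i) then bound $u$ and $k$ on $\chi_L\mathcal I\psi$. Compactness and the lower bound follow as in Sec. III A 1. For condition (b) we take $\mathcal P_jf$, symmetrized in case (B).

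Equation (5) is immediate from Eqs. (10) and (22). By Lemmas 1 and 2, $\mathcal I\psi_j(z)$ converges in $C^\infty$ to the ground state of Eq. (23).

### B. Metric tensor and curvature for the LMG model

#### 1. Symmetric phase

In case (S) the limiting states are centered Gaussians, which form only a curve. We therefore need the first correction in $\nu=j^{-1}(h_j-1)^{-3/2}$. On the spin space,

$$
P^2=n+\frac12-\frac{n^2}{2j}-\frac1{4j}\left[\sqrt{(2j-n)_+(2j-n-1)_+}\;b^2+\text{H.c.}\right].
$$

The square root differs from $2j-n-\frac12$ by at most $C(n+1)^2/j$. Hence, on bounded sets of Schwartz functions, $\hat K=K_0+\nu V+O(\nu^2)$, where

$$
K_0=(\kappa+\delta)k^2+(1+v)(u^2-\epsilon^2),\qquad \delta=h-1=\epsilon^4(1+v),
$$

$$
V=\left(1-\frac\kappa2\right)N^2+\frac\kappa4\left[\left(N+\frac{\epsilon^2}2\right)(\epsilon b)^2+\text{H.c.}\right].
$$

The operator $V$ is an even polynomial in $u,k$ with bounded coefficients. Up to terms of degree two or less, it equals $N^2-\frac12\kappa\epsilon^4Nk^2$.

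In this section put $\Omega^2=(1+v)(\kappa+\delta)$ and $\mu=(1+v)/\Omega$. The oscillator $K_0$ has level spacing $2\Omega$, raising operator $\ell^\dagger$, and normalized eigenfunctions $e_m$, with $e_0\propto e^{-\mu u^2/2}$.

The coefficients of $\ell^{\dagger2}$ in $N$ and $\epsilon^4k^2$ are $\kappa/(4\Omega)$ and $-\delta/(2\Omega)$. The coefficient of $\ell^{\dagger4}$ in $V$ is therefore $\kappa^2(1+\delta)/(16\Omega^2)$. First-order perturbation theory gives

$$
\psi_j=e_0+\nu(\alpha e_2+\zeta e_4)+r,\qquad
\zeta=-\frac{\sqrt6}{64}\,\frac{\kappa^2(1+\delta)}{\Omega^3},\tag{24}
$$

where $\alpha$ has uniformly bounded derivatives.

To bound $r$, project the explicit part of Eq. (24) with $\mathcal P_j$. The result has norm $1+O(\nu^2)$ and solves the eigenvalue equation with error $O(\nu^2)$. By Lemma 1 and Eq. (5), its approximate eigenvalue is separated from all excited levels, uniformly for small $z$. Thus $\|r\|_{C^0}=O(\nu^2)$. Lemma 2 bounds every derivative of $r$, so Eq. (6) with $m=16$ gives

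$$
\|r\|_{C^2}=O(\nu^{7/4}).
$$

Let $\rho=-\ln\mu/\sqrt8$. Then $\partial_\rho e_m=2^{-1/2}(\ell^{\dagger2}-\ell^2)e_m$, and in particular

$$
\partial_\rho e_0=e_2,\qquad \partial_\rho e_2=\sqrt6\,e_4-e_0,\qquad \partial_\rho e_4=\sqrt{15}\,e_6-\sqrt6\,e_2.\tag{25}
$$

We next check that $(\rho,\zeta)$ are coordinates. We have

$$
d\ln\mu=\frac{\kappa\,dv-(1+v)\,d\kappa}{2\Omega^2}.
$$

Under a common scaling of $1+v$ and $\kappa$, the function $\kappa^2/\Omega^3$ has degree $-1$, while $\kappa^2\delta/\Omega^3$ has degree $0$. Euler's identity then gives

$$
\left|\frac{\partial(\rho,\zeta)}{\partial(v,\kappa)}\right|=\frac{\sqrt3\,\kappa^2}{256\,\Omega^5},\tag{26}
$$

which is bounded away from zero.

Replacing $\rho$ by $\rho+\nu\alpha$ changes this Jacobian by $O(\nu)$ and absorbs the $e_2$ term of Eq. (24). In the new coordinates,

$$
\psi_j=e_0(\rho)+\nu\zeta\,e_4(\rho)+O_{C^2}(\nu^{7/4}).
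$$

The vectors $\psi_j$, $\partial_\rho\psi_j$, and $\nu^{-1}\partial_\zeta\psi_j$ differ by $O(\nu^{3/4})$ from $e_0$, $e_2$, and $e_4$. Using Eq. (25), we obtain

$$
\det g=\nu^2[1+O(\nu^{3/4})],\qquad B_{\rho\rho}=O(\nu^{3/4}),
$$

$$
B_{\rho\zeta}=\nu\left[\sqrt{15}\,e_6+O(\nu^{3/4})\right],\qquad B_{\zeta\zeta}=O(\nu^{7/4}).
$$

The Gauss equation (1) now gives

$$
R_j=2-2\cdot15+O(\nu^{1/2})=-28+O(\nu^{1/2}).\tag{27}
$$

Equation (26) also gives the determinant in the original coordinates $(h,\gamma)$:

$$
\det g=\frac{3(1-\gamma)^4}{2^{16}\,j^2\,(h-1)^5(h-\gamma)^5}\,[1+o(1)].\tag{28}
$$

At fixed $h>1$, the manifold thus collapses to a curve at the rate $1/j$ while its curvature converges to a constant.

#### 2. Broken phase

In case (B) the limiting state is proportional to $e^{-\mu(u+v)^2/2}$, with $\mu=\kappa^{-1/2}$. Its metric is

$$
\frac{d\mu^2}{8\mu^2}+\frac\mu2\,dv^2 .
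$$

By Eq. (3), $R_j\to-4$. This confirms the truncated value of Ref. [5] whenever $j^{2/3}(1-h)\to\infty$.

#### 3. Critical window and uniform limit

In case (C) the limiting state is again given by Eq. (20), but $\kappa$ is now a coordinate. With $t=-\frac16\ln(4\kappa)$, the state is $e^{t/2}\phi_s(e^tu)$ and its metric is $g_{\rm L}$. Hence $R_j\to\mathcal R_{\rm L}(s)$, together with all derivatives in $(s,t)$.

The diagonal argument leading to Eq. (21) gives the ends of $\mathcal R_{\rm L}$ from cases (S) and (B). The three cases together prove the second main result.

**Theorem 2.** *On any compact subset of $\{h>0,\gamma<1\}$, the exact ground-state QMT of the LMG model is nondegenerate for large $j$. Uniformly on that set,*

$$
R_j(h,\gamma)=\mathcal R_{\rm L}\!\left(\frac{(4j)^{2/3}(h-1)}{(1-\gamma)^{1/3}}\right)+o(1),\qquad
\mathcal R_{\rm L}(-\infty)=-4,\quad \mathcal R_{\rm L}(+\infty)=-28 .
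$$

*In particular, $R_j$ is uniformly bounded for large $j$. It tends to $-4$ for $h<1$ and to $-28$ for $h>1$.*

#### 4. Peak analysis

The convergence in the window allows a comparison with the numerical fits of Ref. [5]. First,

$$
ds=\frac{(4j)^{2/3}}{\kappa^{1/3}}\,dh+\frac{s}{3\kappa}\,d\gamma,\qquad dt=\frac{d\gamma}{6\kappa}.
$$

The components $g_{hh}$, $g_{h\gamma}$, and $g_{\gamma\gamma}$ therefore scale as $j^{4/3}$, $j^{2/3}$, and $j^0$. The fitted exponents were about $1.31$, $0.66$, and $0$.

Second, the slope at the transition is

$$
\partial_hR_j\big|_{h=1}=\frac{(4j)^{2/3}}{(1-\gamma)^{1/3}}\left[\mathcal R_{\rm L}'(0)+o(1)\right].
$$

The linear growth in $j$ fitted in Ref. [5] cannot persist asymptotically.

Third, every strict local extremum $s_0$ of $\mathcal R_{\rm L}$ produces a local extremum of $R_j(\cdot,\gamma)$ at

$$
h=1+[s_0+o(1)]\,(1-\gamma)^{1/3}(4j)^{-2/3}.
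$$

Its height tends to $\mathcal R_{\rm L}(s_0)$, independently of $\gamma$. We do not prove that such extrema exist. The oscillator computation of Ref. [14] finds a minimum and a maximum, which lie near $s=-7.4$ and $s=-3.8$ in our units. This accounts for the nearly equal peak heights extrapolated in Ref. [5]: $-4.631$ and $-0.370$ for $\gamma=-0.5$, against $-4.630$ and $-0.371$ for $\gamma=-0.1$.

## V. Conclusions

We have obtained the thermodynamic limit of the exact scalar curvature in the Dicke and LMG models, in both phases and at every scale near the critical line. In both models the intrinsic signature of the QPT is a finite jump. Passing from the disordered to the ordered phase, it goes from $-4$ to $0$ in the Dicke model and from $-28$ to $-4$ in the LMG model.

The two jumps differ even though the same quartic oscillator governs both transitions. Motion along the LMG critical line dilates the soft mode. Motion along the Dicke critical line displaces the fast mode by an amount proportional to the soft coordinate. These two deformations produce the two metrics in Eq. (4).

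The results also delimit the quadratic approximation. It gives the correct quantum curvature in the normal Dicke phase and in the broken LMG phase. In the symmetric LMG phase the curvature is fixed by a non-Gaussian correction of order $1/j$, which neither the truncated QMT nor its classical analog contains.

The boundaries $\lambda=0$, $h=0$, and $\gamma=1$ are not covered. Convergence rates in the critical window, a proof that $\mathcal R_{\rm L}$ has exactly two extrema, and the corresponding limits for excited states remain open.

## References

1. J. P. Provost and G. Vallee, Commun. Math. Phys. **76**, 289 (1980).
2. P. Zanardi, P. Giorda, and M. Cozzini, Phys. Rev. Lett. **99**, 100603 (2007).
3. M. Kolodrubetz, V. Gritsev, and A. Polkovnikov, Phys. Rev. B **88**, 064304 (2013).
4. A. Dey, S. Mahapatra, P. Roy, and T. Sarkar, Phys. Rev. E **86**, 031137 (2012).
5. D. Gonzalez, D. Gutiérrez-Ruiz, and J. D. Vergara, *Classical description of the parameter space geometry in the Dicke and Lipkin-Meshkov-Glick models*, arXiv:2107.05758.
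6. D. Gutiérrez-Ruiz, D. Gonzalez, J. Chávez-Carlos, J. G. Hirsch, and J. D. Vergara, Phys. Rev. B **103**, 174104 (2021).
7. D. Gutiérrez-Ruiz, J. Chávez-Carlos, D. Gonzalez, J. G. Hirsch, and J. D. Vergara, Phys. Rev. B **105**, 214106 (2022).
8. J. Střeleček and P. Cejnar, *Quantum geometry in many-body systems with precursors of criticality*, arXiv:2411.03967.
9. S. Dusuel and J. Vidal, Phys. Rev. Lett. **93**, 237204 (2004); J. Vidal and S. Dusuel, Europhys. Lett. **74**, 817 (2006).
10. G. Liberti, F. Plastina, and F. Piperno, Phys. Rev. A **74**, 022324 (2006); G. Liberti, F. Piperno, and F. Plastina, Phys. Rev. A **81**, 013818 (2010).
11. M. Liu, S. Chesi, Z.-J. Ying, X. Chen, H.-G. Luo, and H.-Q. Lin, Phys. Rev. Lett. **119**, 220601 (2017).
12. H.-M. Kwok, W.-Q. Ning, S.-J. Gu, and H.-Q. Lin, Phys. Rev. E **78**, 032103 (2008).
13. C. Manai and S. Warzel, *The spectral gap and low-energy spectrum in mean-field quantum spin systems*, arXiv:2302.00465.
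14. D. Gonzalez, J. Chávez-Carlos, J. G. Hirsch, and J. D. Vergara, *Parameter space geometry of the quartic oscillator and the double well potential: Classical and quantum description*, arXiv:2308.11848.
15. G. Dal Maso, *An Introduction to Γ-Convergence* (Birkhäuser, Boston, 1993).
16. T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1976), Chap. VII.
17. M. Gromov and V. D. Milman, Am. J. Math. **105**, 843 (1983).
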